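\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[british]{babel}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\gtwo}{\mathfrak{g}_2}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\w}{\wedge}
\newcommand{\ip}{\mathbin{\lrcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the Ricci flatness criterion\\
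for strong $\rmG_2$-structures with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fino and Fowdar showed that the characteristic connection of a strong
$\rmG_2T$-structure $\vp$ is Ricci flat exactly when the Lee form $\theta$ is
parallel, and also exactly when the torsion is co-closed and $\theta^\sharp$
preserves $\vp$. We give a short, self-contained proof. The main step is to take
a Lie derivative of the defining equation $d{*\vp}=\theta\w{*\vp}$, which gives
the Ricci tensor directly. The argument needs no classification of invariants,
spinors, contraction identities or Bianchi identity with torsion, and it does
not use the formula for the torsion form. We also prove the version for
$\rmG_2T$-structures of constant type, and deduce the criterion for almost
Hermitian $6$-manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

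Metric connections whose torsion is a closed $3$-form arise in string theory,
in pluriclosed geometry and in the generalised Ricci flow. In dimension seven,
such a connection $\nabla^T$ preserving a $\rmG_2$-structure $\vp$ is the same
thing as a \emph{strong $\rmG_2T$-structure}, see \cite{FFsurvey} for a recent
survey. The $4$-form $\psi=*\vp$ then satisfies
\begin{equation}\label{equ: lee}
    d\psi=\theta\w\psi,
\end{equation}
where $\theta$ is the Lee form. The main theorem of Fino--Fowdar \cite{FF}
characterises the vanishing of the Ricci tensor $\Ric^T$ of $\nabla^T$ in terms
of $\theta$. It is a local result, and it underlies their reduction of Ricci
flat structures to six dimensions.

The proof in \cite{FF} expands each irreducible component of the relevant
tensors in a basis of $\rmG_2$-invariants, and fixes the coefficients by
testing on examples. A shorter known route goes through the identity
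$\Ric^T=-\nabla^T\theta$. This follows from a formula which Friedrich--Ivanov
\cite[Theorem 5.1]{FI} obtained using spinors, and Ivanov--Stanchev
\cite[\S 4]{IS} gave a tensorial proof; the latter is the work closest to ours.
Their argument has three steps. The first is a Bianchi identity expressing a
cyclic sum of the curvature through the derivatives of the torsion $T$. The
second is to contract it with $\psi$. The third is to identify the contraction
of $T$ with $\psi$ as $\theta$, using the explicit formula for $T$ and the
quadratic identities between $\vp$ and $\psi$. See \cite{KS,dSEV} for
extensions of the identity to other geometries.

Here these three steps are replaced by a single differentiation of
(\ref{equ: lee}). If a vector field $X$ is parallel at a point for the
connection with the \emph{opposite} torsion, then $\Lie_X$ and $\nabla^T_X$
agree at that point. Since $\Lie_X$ commutes with $d$, it sends the left side
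of (\ref{equ: lee}) to $-\Ric^T(X,\cdot)\w\psi$, and it sends the right side to
$\nabla^T_X\theta\w\psi$. No relation between $T$ and $\theta$ has to be
computed.

\smallskip
\textbf{Main results.}
The statements below are due to Fino--Fowdar; our contribution is the proof.
No result of \cite{FF} is used.
\begin{itemize}
    \item In Theorem \ref{thm: main} we prove the Ricci flatness criterion
    \cite[Theorem 3.14]{FF} in full. It follows from two elementary lemmas on
    skew-symmetric torsion and from Propositions \ref{prop: ricci} and
    \ref{prop: lie}.
    \item In Theorem \ref{thm: constant type} we prove the companion result
    \cite[Theorem 3.13]{FF}, where the torsion need not be closed. This is the
    only result for which we need the formula for $T$.
    \item In Corollary \ref{cor: su3} we obtain the six-dimensional criterion
    \cite[Theorem 4.11]{FF} by taking a product with a line.
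\end{itemize}

Several ingredients have earlier sources. Deriving curvature identities from
diffeomorphism invariance is an idea of Kazdan \cite{Kazdan}, which Karigiannis
\cite{Karigiannis} applied to the Levi-Civita curvature of a
$\rmG_2$-structure. De la Ossa--Larfors--Svanes \cite{OLS} use the connection
with opposite torsion to describe Lie derivatives of $\vp$ and $\psi$. Lemma
\ref{lem: curvature} is classical, cf.\ \cite{Bismut,FI}. To our knowledge,
what is new is the proof of Proposition \ref{prop: ricci}, and the resulting
route to Theorem \ref{thm: main}.

\section{Preliminaries on skew-symmetric torsion and
\texorpdfstring{$\rmG_2$}{G2}-structures}

In this section we fix our conventions and prove the two general lemmas that we
need.

\subsection{Background on connections with skew-symmetric torsion}

Let $(M,g)$ be a Riemannian manifold with Levi-Civita connection $\nabla$ and
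local orthonormal frame $\{e_k\}$. Given a $3$-form $T$, define skew-symmetric
endomorphisms $T_X$ by $g(T_XY,Z)=T(X,Y,Z)$. The metric connections with
torsion $\pm T$ are $\nabla^\pm_X:=\nabla_X\pm\frac12T_X$. As $T_XY=-T_YX$, they
satisfy
\begin{equation}\label{equ: opposite}
    \nabla^+_XY-\nabla^-_YX=[X,Y].
\end{equation}
We write
\[
R^\pm(X,Y,Z,W):=g\big([\nabla^\pm_X,\nabla^\pm_Y]Z-\nabla^\pm_{[X,Y]}Z,W\big),
\qquad
\Ric^+(X,Y):=\sum_kR^+(e_k,X,Y,e_k).
\]
The codifferential is $\delta=-\sum_ke_k\ip\nabla_{e_k}$. The covariant
derivative of a $1$-form $\xi$ is viewed as the $2$-tensor
$(Y,Z)\mapsto(\nabla^\pm_Y\xi)(Z)$. A $2$-tensor $B$ acts on differential forms
by the derivation
\[
    B\diamond\beta:=\sum_kB(\cdot,e_k)\w(e_k\ip\beta).
\]

\begin{lemma}\label{lem: lie}
For every vector field $X$ and differential form $\beta$,
\[
    \Lie_X\beta=\nabla^+_X\beta+(\nabla^-X^\flat)\diamond\beta.
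\]
\end{lemma}
\begin{proof}
Both sides are derivations in $\beta$, and they agree on functions. For a
$1$-form $\beta$, (\ref{equ: opposite}) gives
$(\Lie_X\beta-\nabla^+_X\beta)(Y)=\beta(\nabla^+_XY-[X,Y])=\beta(\nabla^-_YX)$.
\end{proof}

\begin{lemma}\label{lem: curvature}
The following hold:
\begin{gather}
    R^+(X,Y,Z,W)-R^-(Z,W,X,Y)=\tfrac12\,dT(X,Y,Z,W),\label{equ: pair}\\
    \Ric^+(X,Y)-\Ric^+(Y,X)=-\delta T(X,Y).\label{equ: skew}
\end{gather}
\end{lemma}
\begin{proof}
Expanding $\nabla^\pm_X=\nabla_X\pm\frac12T_X$ gives
\[
R^\pm(X,Y,Z,W)=S(X,Y,Z,W)\pm\tfrac12\big((\nabla_XT)(Y,Z,W)-(\nabla_YT)(X,Z,W)\big),
\]
where $S$ is the sum of the Riemann tensor and
$\frac14\big(g(T_XZ,T_YW)-g(T_YZ,T_XW)\big)$. The tensor $S$ is unchanged on
swapping the pairs $(X,Y)$ and $(Z,W)$. It therefore cancels in
(\ref{equ: pair}), where the four remaining terms add up to $\frac12dT$. For the
same reason $S$ contributes a symmetric tensor to $\Ric^+$, while the terms in
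$\nabla T$ contribute $-\frac12\delta T$.
\end{proof}

\subsection{Background on \texorpdfstring{$\rmG_2$}{G2}-structures}

Let $\vp$ be a $\rmG_2$-structure on a $7$-manifold $M$, with metric $g$, Hodge
star $*$ and $4$-form $\psi:=*\vp$. Our conventions are those of
\cite[\S 2]{Bryant}, to which we refer for the following linear algebra. The
map $\xi\mapsto\xi\w\psi$ is injective on $1$-forms. The $2$-tensors which
annihilate $\vp$ are all skew-symmetric, and they form the bundle
\begin{equation}\label{equ: g2}
    \gtwo:=\{B\ |\ B\diamond\vp=0\}
    =\{\alpha\in\Lambda^2\ |\ \alpha\w\psi=0\}.
\end{equation}
In \S\ref{sec: constant type} only, we also use that $*(\alpha\w\vp)=-\alpha$
for $\alpha\in\gtwo$.

\begin{definition}
We call $\vp$ a {\bf $\rmG_2T$-structure} if (\ref{equ: lee}) holds for some
$1$-form $\theta$, called the {\bf Lee form}.
\end{definition}

By \cite[Theorems 4.7 and 4.8]{FI}, $\vp$ is a $\rmG_2T$-structure if and only
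if it is parallel for some metric connection with totally skew-symmetric
torsion. This {\bf characteristic connection} $\nabla^T$ is unique, and its
torsion is
\begin{equation}\label{equ: T}
    T=\tfrac76\tau_0\,\vp-*d\vp+*(\theta\w\vp),
    \qquad \tau_0:=\tfrac17*(d\vp\w\vp).
\end{equation}
From now on $\nabla^\pm$ are defined by this $3$-form, so that
$\nabla^T=\nabla^+$, and we put $\Ric^T:=\Ric^+$.

\begin{definition}
A $\rmG_2T$-structure is {\bf strong} if $dT=0$, and of {\bf constant type} if
$\tau_0$ is constant.
\end{definition}

\section{Ricci flatness of strong \texorpdfstring{$\rmG_2T$}{G2T} manifolds}

In this section we express both $\Ric^T$ and $\Lie_{\theta^\sharp}\vp$ through
$\nabla^T\theta$, by differentiating (\ref{equ: lee}) in two ways. The criterion
then follows because a tensor that is both symmetric and skew-symmetric is zero.

\subsection{Differentiating the structure equation}

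We first apply a Lie derivative to (\ref{equ: lee}).

\begin{proposition}\label{prop: ricci}
On a strong $\rmG_2T$ manifold, $\Ric^T=-\nabla^T\theta$.
\end{proposition}
\begin{proof}
Extend a given tangent vector at $p\in M$ to a vector field $X$ with
$\nabla^-X=0$ at $p$, and set $a_k:=g(\nabla^-_{\,\cdot\,}X,e_k)$. These
$1$-forms vanish at $p$. Hence, by the definition of curvature and then
(\ref{equ: pair}), at $p$ we have
\[
    da_k=R^-(\cdot,\cdot,X,e_k)=R^+(X,e_k,\cdot,\cdot).
\]
The last $2$-form lies in $\gtwo$ because $\nabla^+\vp=0$. So $da_k\w\psi=0$ at
$p$, and contracting with $e_k$ gives
\[
    \sum_k da_k\w(e_k\ip\psi)=-\sum_k(e_k\ip da_k)\w\psi=-\Ric^T(X,\cdot)\w\psi.
\]
By Lemma \ref{lem: lie}, we have $\Lie_X\psi=\sum_ka_k\w(e_k\ip\psi)$ near $p$,
and $\Lie_X=\nabla^T_X$ on all forms at $p$. Therefore, at $p$,
\[
    (\nabla^T_X\theta)\w\psi=\Lie_X(\theta\w\psi)=d(\Lie_X\psi)
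    =\sum_kda_k\w(e_k\ip\psi)=-\Ric^T(X,\cdot)\w\psi.
\]
The claim follows since wedging with $\psi$ is injective on $1$-forms.
\end{proof}

Next we apply $d$ to (\ref{equ: lee}). This gives $d\theta\w\psi=0$, which is
the well-known fact that
\begin{equation}\label{equ: dtheta}
    d\theta\in\gtwo.
\end{equation}

\begin{proposition}\label{prop: lie}
On any $\rmG_2T$ manifold, $\Lie_{\theta^\sharp}\vp=0$ if and only if
$\nabla^T\theta\in\gtwo$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem: lie}, $\Lie_{\theta^\sharp}\vp=0$ if and only if
$\nabla^-\theta\in\gtwo$. From (\ref{equ: opposite}) we get
\[
    d\theta(Y,Z)=(\nabla^-_Y\theta)(Z)-(\nabla^+_Z\theta)(Y).
\]
So $\nabla^-\theta$ differs from the transpose of $\nabla^T\theta$ by
$d\theta\in\gtwo$, and $\gtwo$ is closed under transposition.
\end{proof}

\subsection{The Ricci flatness criterion}

Putting the two propositions together we obtain:

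\begin{theorem}[{\cite[Theorem 3.14]{FF}}]\label{thm: main}
For a strong $\rmG_2T$-structure $\vp$ on $M$ with Lee form $\theta$, these
three conditions are equivalent:
\begin{itemize}
    \item[(a)] $\Ric^T=0$.
    \item[(b)] $\delta T=0$ and $\Lie_{\theta^\sharp}\vp=0$.
    \item[(c)] $\nabla^T\theta=0$.
\end{itemize}
If they hold and $M$ is compact, then $b_3(M)>0$.
\end{theorem}
\begin{proof}
Proposition \ref{prop: ricci} shows that (a) and (c) are equivalent. By
(\ref{equ: skew}), $\delta T=0$ means that $\Ric^T$ is symmetric. By
Propositions \ref{prop: ricci} and \ref{prop: lie},
$\Lie_{\theta^\sharp}\vp=0$ means that $\Ric^T\in\gtwo$. The only symmetric
element of $\gtwo\subset\Lambda^2$ is zero, so (b) is equivalent to (a).

Under these conditions $T$ is closed and co-closed. If $T$ vanishes identically
then $\nabla\vp=0$, so $\vp$ is closed and co-closed. In both cases $M$ carries
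a non-zero harmonic $3$-form, and Hodge theory gives $b_3(M)>0$ when $M$ is
compact.
\end{proof}

Compactness was used only for the last assertion. Observe also that the proof
uses neither (\ref{equ: T}) nor the constancy of $\tau_0$.

\begin{remark}
The proof of Proposition \ref{prop: ricci} is independent of the dimension. It
shows that if $dT=0$, and $\beta$ is a $\nabla^+$-parallel form with
$R^+(X,Y,\cdot,\cdot)\w\beta=0$ for all $X,Y$, then
\[
    \nabla^+_X(d\beta)=-\Ric^+(X,\cdot)\w\beta.
\]
When the restricted holonomy of an almost Hermitian connection $\nabla^+$ lies
in $\SU(n)$, one can take $\beta=\om^{n-1}$. This recovers the corresponding
case of \cite[Theorem 10.5]{FI}, cf.\ \cite[\S 3]{KS}.
\end{remark}

\subsection{\texorpdfstring{$\rmG_2T$}{G2T} manifolds of constant type}
\label{sec: constant type}

Without the strong condition Proposition \ref{prop: ricci} is unavailable, and
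we relate $\delta T$ to $\nabla^T\theta$ directly. The next formula and its
derivation are due to Ivanov--Stanchev \cite[\S 4]{IS}; we include them for
completeness.

\begin{lemma}\label{lem: deltaT}
On any $\rmG_2T$ manifold,
\[
\delta T(Y,Z)=(\nabla^T_Y\theta)(Z)-(\nabla^T_Z\theta)(Y)
-\tfrac76\big({*}(d\tau_0\w\psi)\big)(Y,Z).
\]
\end{lemma}
\begin{proof}
By (\ref{equ: T}) we have $*T=\frac76\tau_0\psi-d\vp+\theta\w\vp$.
Differentiating and using (\ref{equ: lee}) gives
\[
    d{*T}=\tfrac76\,d\tau_0\w\psi+d\theta\w\vp+\theta\w{*T}.
\]
Now $*(d\theta\w\vp)=-d\theta$ by (\ref{equ: dtheta}), and
$*(\theta\w{*T})=\theta^\sharp\ip T$. Hence
\[
    \delta T=-{*d}{*T}=d\theta-\theta^\sharp\ip T-\tfrac76*(d\tau_0\w\psi).
\]
Finally, as $\nabla^T$ has torsion $T$, we have
$(d\theta-\theta^\sharp\ip T)(Y,Z)=(\nabla^T_Y\theta)(Z)-(\nabla^T_Z\theta)(Y)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.13]{FF}}]\label{thm: constant type}
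For a $\rmG_2T$-structure of constant type, strong or not, conditions (b) and
(c) of Theorem \ref{thm: main} are equivalent. For an arbitrary
$\rmG_2T$-structure, (c) implies that $\theta^\sharp$ is Killing.
\end{theorem}
\begin{proof}
If $d\tau_0=0$, then by Lemma \ref{lem: deltaT} and Proposition \ref{prop: lie}
condition (b) says that $\nabla^T\theta$ is symmetric and lies in $\gtwo$, that
is, $\nabla^T\theta=0$. For the second assertion, note that $\nabla^T\theta$
and $\nabla\theta$ differ by a $2$-form, so both have symmetric part
$\frac12\Lie_{\theta^\sharp}g$.
\end{proof}

\begin{remark}
In the strong case, (\ref{equ: skew}) and Proposition \ref{prop: ricci} give
$\delta T(Y,Z)=(\nabla^T_Y\theta)(Z)-(\nabla^T_Z\theta)(Y)$. Comparison with
Lemma \ref{lem: deltaT} yields $d\tau_0\w\psi=0$. Thus a strong
$\rmG_2T$-structure on a connected manifold is of constant type, as first shown
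in \cite{IS}.
\end{remark}

\section{The criterion for almost Hermitian \texorpdfstring{$6$}{6}-manifolds}

In this section we deduce the six-dimensional criterion from Theorem
\ref{thm: main}. Let $(P,\om,J,g_\om)$ be an almost Hermitian $6$-manifold with
a Hermitian connection $\nabla^B$ whose torsion is a $3$-form $T_\om$. Denote
its Ricci tensor by $\Ric^B$, and define the Lee form $\nu_1$ by
$\om\w d\om=\nu_1\w\om^2$. Following \cite{FF}, we call $P$ {\bf almost SKT} if
$dT_\om=0$. We call it {\bf almost CYT} if the Ricci form of $\nabla^B$
vanishes, or equivalently, if $\nabla^B$ induces a flat connection on
$\Lambda^{3,0}$.

\begin{corollary}[{\cite[Theorem 4.11]{FF}}]\label{cor: su3}
If $P$ is almost SKT and almost CYT, then these three conditions are
equivalent:
\begin{itemize}
    \item[(a)] $\Ric^B=0$.
    \item[(b)] $\delta T_\om=0$, $\Lie_{\nu_1^\sharp}\om=0$ and
    $\Lie_{\nu_1^\sharp}g_\om=0$.
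    \item[(c)] $\nabla^B\nu_1=0$.
\end{itemize}
\end{corollary}
\begin{proof}
The statement is local, so we may assume that $P$ is connected and carries a
$\nabla^B$-parallel $(3,0)$-form $\Om^++i\Om^-$ which, together with $\om$,
defines an $\SU(3)$-structure. On $\R_t\times P$ consider the $\rmG_2$-structure
\[
    \vp=dt\w\om+\Om^+,\qquad \psi=\tfrac12\om^2-dt\w\Om^-,\qquad g=dt^2+g_\om.
\]
The product of $\nabla^B$ with the trivial connection on $\R$ preserves $\vp$
and has torsion $T_\om$. Hence $\vp$ is a strong $\rmG_2T$-structure, and $T$
and $\Ric^T$ are the pullbacks of $T_\om$ and $\Ric^B$. Restricting
(\ref{equ: lee}) to the slices $\{t\}\times P$ shows that
$\theta=2\nu_1+c\,dt$ for some function $c$. By Proposition \ref{prop: ricci}
we have $dc=-\Ric^T(\cdot,\partial_t)=0$ and
\[
    \Ric^B=-2\nabla^B\nu_1,
\]
so (a) and (c) are equivalent.

If (a) holds, then Theorem \ref{thm: main} gives $\delta T_\om=0$ and
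$\Lie_{\theta^\sharp}\vp=0$. As $c$ is constant and $\partial_t$ preserves
$\vp$, the vector field $\nu_1^\sharp$ preserves $\vp$. It also preserves $dt$
and $\partial_t$, and hence $\om=\partial_t\ip\vp$ and $g_\om=g-dt^2$.
Conversely, if (b) holds, then $\Ric^B$ is symmetric by (\ref{equ: skew}), while
$\nabla^B\nu_1$ is skew-symmetric since $\nu_1^\sharp$ is Killing. Thus both
vanish.
\end{proof}

\end{document}
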